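\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcounter{statements}
\newtheorem{theorem}[statements]{Theorem}
\newtheorem{proposition}[statements]{Proposition}
\newtheorem{lemma}[statements]{Lemma}
\newtheorem{question}[statements]{Question}
\theoremstyle{definition}
\newtheorem{definition}[statements]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[statements]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weak Landau--Ginzburg models: a short proof]{Weak Landau--Ginzburg models for Fano threefolds of Picard rank 1: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przyjalkowski exhibited weak Landau--Ginzburg models for the 17 families of smooth Fano threefolds of Picard rank 1. We give a short proof of his theorem, for the same Laurent polynomials, which can be checked by hand. The Calabi--Yau compactifications come from one observation on poles of the invariant volume form of the torus. It replaces both the analysis of singularities and the use of reflexive polytopes. The periods are identified in all degrees by explicit identities.
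\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry predicts that rational curves on a Fano variety $X$ are counted by periods of a pencil of Calabi--Yau varieties. Often the pencil is given by a Laurent polynomial $f$, and then the prediction splits into two parts. The \emph{period condition} says that the constant terms of the powers of $f$ are, suitably normalized, Gromov--Witten invariants of $X$. The \emph{Calabi--Yau condition} says that $f$ extends to a proper function on a smooth variety with trivial canonical class. A polynomial with both properties is a \emph{weak Landau--Ginzburg model} for $X$.

Smooth Fano threefolds of Picard rank 1 form 17 families (see~\cite{IP99}). Przyjalkowski proved that the polynomials in Table~\ref{table} are weak Landau--Ginzburg models for them \cite[Theorem 18]{Prz13}. This paper gives a simpler proof of that result (Theorem~\ref{theorem:main}).

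In~\cite{Prz13} the Calabi--Yau condition is obtained by resolving a singular total space, and one has to identify the singularities that appear after each blow up. The most economical approach known to us is the later one of~\cite{Prz17}; see also \cite[Proposition 3.6]{DHKOP23}. It starts from a crepant resolution of the toric variety given by a reflexive Newton polytope, describes the base locus of the pencil by Minkowski decompositions of facets, and blows up the base curves one at a time. Polynomials 1, 11, and 12 do not satisfy the assumptions of~\cite{Prz17}. Cheltsov and Przyjalkowski~\cite{CP18} work instead with pencils of quartics and study the singular points of their members.

We keep the successive blow ups of base curves from~\cite{Prz17}, and show that none of the preparation is needed. If the origin is an interior point of the Newton polytope, then $f$ has a pole along every divisor along which the invariant volume form has one (Lemma~\ref{lemma:poles}). This forces the pencil to stay anticanonical after any blow up of a smooth base curve. So for 14 families one can start from $\PP^3$ or a product of projective spaces, and it only remains to notice that the base curves are lines and conics. The other three families need a few preliminary blow ups and contractions, which do not touch the torus.

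For complete intersections the period condition is an instance of the multinomial theorem. For the other seven families it is checked in~\cite{Prz13} by comparing finitely many coefficients (see Remark 8 and Question 9 there). One can also find the Picard--Fuchs operators by computer~\cite{La16}. The sequences involved are known in number theory \cite{vdP79,AZ06,Co12,CGY15}, and Gorodetsky~\cite{Gor21} identified the constant terms of polynomials 8 and 9. For the sequence of family 10, Campbell~\cite{Ca26} recently derived a binomial formula from a Picard--Fuchs operator given in~\cite{Fe21}. We prove all the recurrences we need directly, by telescoping and by integration by parts. Apart from resolution of indeterminacy, the only result we quote is the list of Gromov--Witten invariants of the threefolds, which is an input of~\cite{Prz13} as well.

\medskip

Section~\ref{section:preliminaries} contains the definitions and this list. Section~\ref{section:methods} provides one tool for each of the two conditions. The theorem is proved in Section~\ref{section:threefolds}, and Section~\ref{section:remarks} contains some comments. In the table, $N$ is the number of a family and $\iota$ is its index. Complete intersections are given by their degrees and ambient spaces.

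\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{||c|c|c|l|c||}
\hline
$N$ & $\iota$ & $-K_X^3$ & General member & Polynomial $f_N$\\
\hline\hline
1 & 1 & 2 & $(6)\subset\PP(1,1,1,1,3)$ & $\frac{(x+y+z+1)^6}{xyz}$\\
2 & 1 & 4 & $(4)\subset\PP^4$ & $\frac{(x+y+z+1)^4}{xyz}$\\
3 & 1 & 6 & $(2,3)\subset\PP^5$ & $\frac{(x+1)^2(y+z+1)^3}{xyz}$\\
4 & 1 & 8 & $(2,2,2)\subset\PP^6$ & $\frac{(x+1)^2(y+1)^2(z+1)^2}{xyz}$\\
5 & 1 & 10 & $X_{10}$ & $\frac{(1+x+y+z+xy+xz+yz)^2}{xyz}$\\
6 & 1 & 12 & $X_{12}$ & $\frac{(x+z+1)(x+y+z+1)(z+1)(y+z)}{xyz}$\\
7 & 1 & 14 & $X_{14}$ & $\frac{(x+y+z+1)^2}{x}+\frac{(x+y+z+1)(y+z+1)(z+1)^2}{xyz}$\\
8 & 1 & 16 & $X_{16}$ & $\frac{(x+y+z+1)(x+1)(y+1)(z+1)}{xyz}$\\
9 & 1 & 18 & $X_{18}$ & $\frac{(x+y+z)(x+y+z+xy+xz+yz+xyz)}{xyz}$\\
10 & 1 & 22 & $X_{22}$ & $\frac{(x+y+1)(xy+z+z^2)}{xyz}+x+y+z+\frac{xy}{z}+4$\\
11 & 2 & 8 & $(6)\subset\PP(1,1,1,2,3)$ & $\frac{(x+y+1)^6}{xy^2z}+z$\\
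12 & 2 & 16 & $(4)\subset\PP(1,1,1,1,2)$ & $\frac{(x+y+1)^4}{xyz}+z$\\
13 & 2 & 24 & $(3)\subset\PP^4$ & $\frac{(x+y+1)^3}{xyz}+z$\\
14 & 2 & 32 & $(2,2)\subset\PP^5$ & $\frac{(x+1)^2(y+1)^2}{xyz}+z$\\
15 & 2 & 40 & $V_5$ & $x+y+z+\frac1x+\frac1y+\frac1z+xyz$\\
16 & 3 & 54 & $(2)\subset\PP^4$ & $\frac{(x+1)^2}{xyz}+y+z$\\
17 & 4 & 64 & $\PP^3$ & $x+y+z+\frac1{xyz}$\\
\hline
\end{tabular}
\medskip
\caption{The standard polynomials of~\cite{Prz13}.}
\label{table}
\end{table}

\section{Gromov--Witten invariants and periods}
\label{section:preliminaries}

All varieties are defined over $\CC$. We write $\TT=(\CC^*)^3$.

\subsection{Weak Landau--Ginzburg models}
Let $X$ be a smooth Fano threefold and let $\mathrm{pt}$ be the class of a point. The \emph{fundamental term of the regularized $I$-series} of $X$ is the following generating series of genus 0 Gromov--Witten invariants:
$$
I^X=1+\sum_{n\ge2}\ \sum_{-K_X\cdot\beta=n} n!\,\langle\tau_{n-2}\,\mathrm{pt}\rangle_\beta\, t^n.
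$$
For a Laurent polynomial $f$ on $\TT$ let $u_n$ be the constant term of $f^n$, and put $\Phi_f=\sum u_nt^n$. Adding a constant $c$ to $f$ replaces $u_n$ by $\sum_k\binom nk c^{n-k}u_k$. This operation on series is called a \emph{shift}.

\begin{definition}[{\cite[Definition 4]{Prz13}}]
A \emph{Calabi--Yau compactification} of $f$ is a smooth variety $Y$ with $K_Y\sim0$ that contains $\TT$ as an open subset and on which $f$ extends to a proper morphism $Y\to\CC$. The polynomial $f$ is a \emph{weak Landau--Ginzburg model} for $X$ if it has a Calabi--Yau compactification and $\Phi_f=I^X$ up to a shift.
\end{definition}

\subsection{The series for the 17 families}
The following statement involves only the Fano side. It is collected in \cite[5.8 and Section 6]{Go07}; see also \cite{Gi96,Prz07a,Prz07b,CCGK16}.

\begin{theorem}
\label{theorem:GW}
Up to a shift, $I^X=\sum c_nt^n$ is as follows.
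\begin{enumerate}
\item[(i)] If $X$ is one of the complete intersections in Table~\ref{table}, of degrees $d_j$ in $\PP(a_0,a_1,\ldots)$, then $c_n=0$ unless $\iota$ divides $n$, and
$$
c_{\iota m}=\frac{(\iota m)!\,\prod_j(d_jm)!}{\prod_i(a_im)!}.
$$
\item[(ii)] For families $5$--$10$ one has $c_0=1$ and, for $n\ge0$,
\begin{multline}
\label{eq:rec}
(n+1)^3c_{n+1}=(2n+1)(\alpha n^2+\alpha n+\beta)c_n\\
+n(\gamma n^2+\delta)c_{n-1}+\varepsilon n(n-1)(2n-1)c_{n-2},
\end{multline}
where
$$
\begin{array}{c|cccccc}
N&5&6&7&8&9&10\\ \hline
(\alpha,\beta)&(22,6)&(17,5)&(13,4)&(12,4)&(9,3)&(10,4)\\
(\gamma,\delta)&(16,-4)&(-1,0)&(27,-3)&(-16,0)&(27,0)&(-56,-8)\\
\varepsilon&0&0&0&0&0&22
\end{array}
$$
\item[(iii)] The series for family $15$ is obtained from the one given in \textup{(ii)} for family $5$ by the substitution $t\mapsto t^2$.
\end{enumerate}
\end{theorem}

Recurrence~\eqref{eq:rec} is the regularized quantum differential equation written in terms of coefficients. For families 5--9 the operators are listed with these shifts in \cite[Section 2]{Go09}. For $X_{22}$ the counting matrix is shifted so that $(a_{00},a_{11},a_{01},a_{12},a_{02},a_{03})=(4,6,24,44,198,880)$ in the notation of \cite[2.11]{Go07}.

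\section{Methods for checking the two conditions}
\label{section:methods}

\subsection{Poles of the volume form}
In this subsection $f$ is a Laurent polynomial on $\TT$ \emph{whose Newton polytope contains the origin in its interior}. Put
$$
\Omega=\frac{dx}x\wedge\frac{dy}y\wedge\frac{dz}z.
$$
By a \emph{model} we mean a smooth projective threefold $Z$ containing $\TT$ as an open subset. On a model let $F$ and $D$ be the divisors of zeros and poles of $f$. The indeterminacy locus of $f\colon Z\dashrightarrow\PP^1$ is $F\cap D$. Its irreducible components, with reduced structure, are the \emph{base curves}. Let $(\Omega)$ be the divisor of $\Omega$, and put
$$
A=(\Omega)+D.
$$
The coefficient $A(E)$ of a prime divisor $E$ in $A$ depends only on the valuation $\ord_E$, and not on the model on which $E$ lies.

The next lemma rests on the well-known fact that $\Omega$ has poles only along toric valuations (see, for instance, \cite[Section 1]{GHK15}). We include the argument.

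\begin{lemma}
\label{lemma:poles}
The divisor $A$ is effective on every model.
\end{lemma}

\begin{proof}
It is enough to consider a prime divisor $E$ along which $\Omega$ has a pole. A monomial change of coordinates preserves $\pm\Omega$ and the assumption on $f$, so we may suppose that $\ord_Ey=\ord_Ez=0$ and $\ord_Ex=e\ge0$. Near a general point of $E$ write $x=\pi^eu$, where $\pi$ is a local equation of $E$ and $u$ is a unit. Then
$$
\Omega=\Big(e\,\frac{d\pi}\pi+\frac{du}u\Big)\wedge\frac{dy}y\wedge\frac{dz}z.
$$
Hence the pole is simple, $e>0$, and the restrictions of $y$ and $z$ to $E$ are algebraically independent. So every nonzero Laurent polynomial in $y,z$ has order $0$ along $E$. Since $f$ involves a negative power of $x$, we get $\ord_Ef\le-1$. Thus $A(E)\ge0$.
\end{proof}

The procedure in the following proof, and the idea of bounding its length by discrepancies, come from~\cite{Prz17}.

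\begin{proposition}
\label{proposition:CY}
Suppose that there is a model $Z$ on which
\begin{enumerate}
\item[(a)] the support of $A$ lies in $D\setminus F$ \textup(for instance, $A=0$\textup), and
\item[(b)] every base curve is smooth.
\end{enumerate}
Then $f$ has a Calabi--Yau compactification.
\end{proposition}

\begin{proof}
Let $\sigma\colon Z'\to Z$ be the blow up of any base curve $C$, and let $E$ be the exceptional divisor. As $C\subset D$ does not meet $\TT$, the threefold $Z'$ is a model. Put $m=\min(\mult_CF,\mult_CD)\ge1$. On $Z'$ we have
$$
F'=\sigma^*F-mE,\qquad D'=\sigma^*D-mE,\qquad A'=\sigma^*A+(1-m)E.
$$
By (a) the curve $C$ does not meet $A$, so $A(E)=1-m$. Lemma~\ref{lemma:poles} gives $m=1$. Thus $A'=\sigma^*A$, and $Z'$ satisfies (a).

One of the divisors $F'$, $D'$ does not contain $E$. It has degree $m=1$ on the fibers of the ruled surface $E\to C$, so it meets $E$ in a section and some fibers. Hence the base curves lying on $E$ are smooth. The other base curves are strict transforms of smooth curves. So $Z'$ satisfies (b), and we can repeat.

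The process stops. Indeed, fix a model $W$ with a birational morphism to $Z$ such that $f$ is a morphism on $W$. Let $\rho\colon W'\to W$ be a birational morphism of models. Then $D_{W'}=\rho^*D_W$, so $A_{W'}=\rho^*A_W+K_{W'/W}$. As $A_W$ is effective and $W$ is smooth, $A(E)>0$ for every $\rho$-exceptional $E$. Therefore every divisor $E$ with $A(E)=0$ already appears on $W$. Each step produces a new such divisor, which is one of the finitely many exceptional divisors of $W\to Z$.

We arrive at a model $\widetilde Z$ which satisfies (a) and on which $f$ is a morphism to $\PP^1$. Then $Y=\widetilde Z\setminus D$ contains $\TT$ and is proper over $\CC$. The divisor $(\Omega)=A-D$ does not meet $Y$, so $K_Y\sim0$.
\end{proof}

\subsection{Integration by parts}
For a Laurent polynomial $h$ let $\phi_n(h)$ be the constant term of $hf^n$. Thus $\phi_n(1)=u_n$ and $\phi_n(fh)=\phi_{n+1}(h)$. For a vector field $\xi=h_1x\partial_x+h_2y\partial_y+h_3z\partial_z$ on $\TT$ put
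$$
\dv\xi=x\partial_xh_1+y\partial_yh_2+z\partial_zh_3.
$$
A divergence has no constant term, and $\dv(h\xi)=\xi h+h\dv\xi$. Taking $h=f^n$ we get the usual rule behind the Griffiths--Dwork reduction:
\begin{equation}
\label{eq:parts}
n\,\phi_{n-1}(\xi f)+\phi_n(\dv\xi)=0,\qquad n\ge0.
\end{equation}
The Euler field $\theta=x\partial_x+y\partial_y+z\partial_z$ has divergence $0$. Hence all $\phi_n$ vanish on $\CC[f]\cdot\theta f$. We write $\equiv$ for equality modulo this subspace.

\section{Fano threefolds of Picard rank 1}
\label{section:threefolds}

\begin{theorem}[{\cite[Theorem 18]{Prz13}}]
\label{theorem:main}
For $N=1,\ldots,17$ the polynomial $f_N$ is a weak Landau--Ginzburg model for the smooth Fano threefolds of family $N$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The Calabi--Yau condition}
The polynomials $f_1,\ldots,f_{10}$ and $f_{15}$ contain the monomials $x^{\pm1}$, $y^{\pm1}$, $z^{\pm1}$. The polynomials $f_{11},\ldots,f_{14}$ contain $z$, $x^{\pm1}/z$, $y^{\pm1}/z$, and $f_{16}$ contains $y$, $z$, $x^{\pm1}/(yz)$. So for all of them, and clearly for $f_{17}$, the origin is an interior point of the Newton polytope. It remains to find models as in Proposition~\ref{proposition:CY}.

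\smallskip
\noindent{\bf Families 3, 4.}
Take $\PP^1\times\PP^2$ and $(\PP^1)^3$. Then $D$ is the toric boundary, so $A=0$, and $F\cup D$ has simple normal crossings.

\smallskip
\noindent{\bf Families 2, 5--10, 13--17.}
For family 15 first invert $x,y,z$. Take $\PP^3$ with coordinates $(x:y:z:w)$. Then $f=Q/(xyzw)$ for a quartic form $Q$ prime to $xyzw$, so $A=0$. We claim that on each coordinate plane $Q$ splits into factors of degree at most $2$. Then the base curves are lines and irreducible conics, so they are smooth.

The forms $Q_2$, $Q_5$, $Q_6$, $Q_8$ are themselves products of such factors. Each of $Q_7$ and $Q_9$ is a linear form times a cubic, and the two cubics
$$
yz(x+y+z+w)+(y+z+w)(z+w)^2,\qquad xyz+w(xy+xz+yz)+w^2(x+y+z)
$$
have an evident linear factor on each coordinate plane. The form
$$
Q_{10}=(x+w)(y+w)(xy+z^2)+xyz(x+y+4w)+zw^2(x+y+w)
$$
is symmetric in $x,y$, and on the planes $x=0$, $z=0$, $w=0$ it equals
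$$
zw(y+w)(z+w),\qquad xy(x+w)(y+w),\qquad xy(x+z)(y+z).
$$
In the remaining cases the claim is visible from the formulas
\begin{gather*}
Q_{13}=w(x+y+w)^3+xyz^2,\qquad Q_{14}=(x+w)^2(y+w)^2+xyz^2,\\
Q_{15}=w^2(w^2+xy+xz+yz)+xyz(x+y+z),\\
Q_{16}=w^2(x+w)^2+xyz(y+z),\qquad Q_{17}=w^4+xyz(x+y+z).
\end{gather*}

\smallskip
\noindent{\bf Family 1.}
On $\PP^3$ we have $F=6H$ and $D=H_x+H_y+H_z+3H_w$, where the plane $H$ and the four coordinate planes are in general position. We keep these names for strict transforms. Blow up $H\cap H_w$, with exceptional divisor $E_1$, and then $E_1\cap H_w$, with exceptional divisor $E_2$. Along $E_1$ and $E_2$ the form $\Omega$ has order $0$, and $f$ has orders $3$ and $0$. Now $A=2H_w$ is disjoint from $F=6H+3E_1$, which is (a). The divisor $F\cup D$ still has simple normal crossings, which gives (b).

\smallskip
\noindent{\bf Families 11, 12.}
Here $f=g/z+z$, where $g$ is the function
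$$
g=\frac{(x+y+w)^d}{x^{a_1}y^{a_2}w^{a_3}},\qquad (d;a_1,a_2,a_3)=(6;1,2,3)\ \text{ or }\ (4;1,1,2),
$$
on $\PP^2$. Let $L_1,L_2,L_3$ be the coordinate lines, and put $\omega=\frac{dx}x\wedge\frac{dy}y$. For each $i$ blow up, $d/a_i$ times in a row, the point where $L_i$ meets the zero divisor of $g$. Along the $j$th exceptional curve $\omega$ has order $0$ and $g$ has order $d-ja_i$. So $g$ becomes a morphism to $\PP^1$. Its fiber over $0$ has smooth components, and its fiber over $\infty$ is the triangle $\sum a_iL_i$, with self-intersections $(-5,-2,-1)$ or $(-3,-3,-1)$.

Contract $L_3$ and, for family 11, then contract $L_2$. We get a smooth surface $S\supset(\CC^*)^2$ on which the fiber $\Gamma=g^*(\infty)$ is reduced and $(\omega)=-\Gamma$. For family 12 this fiber consists of two smooth curves, and for family 11 it is an irreducible curve with one node.

On the model $S\times\PP^1$ we have $D=\Gamma\times\PP^1+S\times\{0,\infty\}$, so $A=0$, and
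$$
F\cap D=\big(g^{-1}(0)\times\{0\}\big)\cup\big(\Gamma\times\{\infty\}\big).
$$
This settles family 12. For family 11 blow up the node of $\Gamma\times\{\infty\}$. In analytic coordinates at this point with $1/g=v_1v_2$ and $1/z=v_3$ one has
$$
f=\frac{v_1v_2+v_3^2}{v_1v_2v_3}.
$$
Both $f$ and $\Omega$ have order $2-3=-1$ along the exceptional plane, so still $A=0$. The nodal curve becomes smooth, and the only new base curve is the smooth conic $v_1v_2+v_3^2=0$.

\subsection{The period condition}
We show that $u_n=c_n$ in the notation of Theorem~\ref{theorem:GW}. Since $u_0=1$, for families 5--10 it is enough to prove that $u_n$ satisfies~\eqref{eq:rec}.

\smallskip
\noindent{\bf Complete intersections.}
This is the usual computation for the models of Hori and Vafa~\cite{HV00}. The polynomial has the form $g/(y_1\cdots y_{\iota-1})+y_1+\ldots+y_{\iota-1}$, where the $y_i$ are the last $\iota-1$ variables and $g$ depends on the other ones. So $u_n=0$ unless $n=\iota m$, and $u_{\iota m}$ is $(\iota m)!/m!^{\iota}$ times the constant term of $g^m$. The polynomial $g$ is a product of factors in disjoint sets of variables, one for each $d_j$. A factor $(1+x_1+\ldots+x_k)^d/(x_1^{b_1}\cdots x_k^{b_k})$ contributes
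$$
\frac{(dm)!}{(b_0m)!\cdots(b_km)!},\qquad b_0=d-b_1-\ldots-b_k.
$$
In each of these rows of Table~\ref{table} the numbers $b_i$ for all factors, together with $\iota$ ones, are the weights $a_i$. Hence $u_n=c_n$.

\smallskip
\noindent{\bf Families 5, 6, 8.}
Here $u_n$ is the coefficient of $(xyz)^n$ in $G=(xyzf)^n$. We claim that $u_n=\sum_kP(n,k)$, with $P$ as in the following table.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
N&P(n,k)&B(n,k)\\ \hline
5&\binom{2n}n\binom nk^2\binom{n+k}n&2(2n+1)\big(k^2+3(2n+1)k-11n^2-9n-2\big)P(n,k)\\
6&\binom nk^2\binom{n+k}n^2&4(2n+1)\big(k(2k+1)-(2n+1)^2\big)P(n,k)\\
8&\binom nk^2\binom{2k}n^2&4\big(4(2n+1)(n-k)^2-(n+1)^3\big)\binom nk^2\binom{2k+1}n^2
\end{array}
$$
For family 5 the coefficient of $y^nz^n$ in $G$ is $\binom{2n}n\sum_k\binom nk^2(1+x)^{n+k}$. For family 6 the coefficient of $y^n$ in $G$ is $\sum_k\binom nk^2(x+z+1)^{n+k}(z+1)^nz^{n-k}$. The claim follows in both cases.

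For family 8 substitute $y=pv/(1+v)$ and $z=p/(1+v)$. Looking at monomials one sees that $u_n$ is the coefficient of $x^np^{2n}v^n$ in
$$
(1+v)^{2n}G=(1+x)^n(1+x+p)^n\big(1+(1+p)v\big)^n(1+p+v)^n.
$$
The coefficient of $v^n$ is $(1+x)^n(1+x+p)^n\sum_k\binom nk^2(1+p)^{2k}$. By Vandermonde's identity, the coefficient of $x^np^{2n}$ in $(1+x)^n(1+x+p)^n(1+p)^{2k}$ is
$$
\sum_i\binom ni\binom{2n-i}n\binom{2k}{2n-i}=\binom{2k}n\sum_i\binom ni\binom{2k-n}{n-i}=\binom{2k}n^2
$$
(a form of Li Shanlan's identity). This proves the claim.

In all three cases one has
\begin{multline*}
(n+1)^3P(n+1,k)-(2n+1)(\alpha n^2+\alpha n+\beta)P(n,k)-n(\gamma n^2+\delta)P(n-1,k)\\
=B(n,k)-B(n,k-1);
\end{multline*}
after cancelling common factorials this is an identity of polynomials in $n$ and $k$. For families 5 and 6 these are the classical identities for Ap\'ery's numbers from~\cite{vdP79}. Since $B(n,-1)=B(n,n+1)=0$, summation over $0\le k\le n+1$ gives~\eqref{eq:rec}.

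\smallskip
\noindent{\bf Family 15.}
All monomials of $f_{15}$ have odd degree, and $f_{15}^2=f_5\big(\frac1{yz},\frac1{xz},\frac1{xy}\big)$. Hence $\Phi_{f_{15}}(t)=\Phi_{f_5}(t^2)$.

\smallskip
\noindent{\bf Family 7.}
Expand $f^n$ by the binomial theorem, and take the constant terms in $x$, $y$, $z$ in this order. We get $u_n=S_n(1)$, where
$$
S_n(h)=\sum_{k+l=n}h(k,l)R(k,l),\qquad R(k,l)=\frac{(2k+l)!\,(k+2l)!}{k!^3\,l!^3}.
$$
Put $a=2k+l+1$ and $b=k+2l+1$. Then $(k+1)^3R(k+1,l)=ab(a+1)R(k,l)$ and $(l+1)^3R(k,l+1)=ab(b+1)R(k,l)$. Therefore
$$
S_{n+1}(k^3+l^3)=S_n\big(ab(a+b+2)\big),\qquad S_{n+1}\Big(\frac{8k^3+l^3}{2k+l}\Big)=S_n\big(8ab+b(b+1)\big).
$$
The fraction equals $4k^2-2kl+l^2$. By the symmetry in $k$ and $l$, these relations read
\begin{align*}
(n+1)^3u_{n+1}-3(n+1)S_{n+1}(kl)&=(3n+4)S_n(ab),\\
5(n+1)^2u_{n+1}-14S_{n+1}(kl)&=14S_n(ab)+3(n+1)(3n+2)u_n.
\end{align*}
Solving them, and lowering $n$ by one in the second formula, we obtain
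\begin{align*}
14S_n(ab)&=9(n+1)^2(3n+2)u_n-(n+1)^3u_{n+1},\\
14S_n(kl)&=n^2(n+5)u_n-3n(9n^2-1)u_{n-1}.
\end{align*}
For $k+l=n$ one has $ab-kl=(n+1)(2n+1)$, so subtraction gives~\eqref{eq:rec}.

\smallskip
\noindent{\bf Family 9.}
Put $s=x+y+z$, $a=\frac1x+\frac1y+\frac1z$, and $b=\frac s{xyz}$, so that $f=s(1+a+b)$. The fields $\theta$, $\xi=\partial_x+\partial_y+\partial_z$, and $\eta=b(x^2\partial_x+y^2\partial_y+z^2\partial_z)$ have divergences $0$, $-a$, and $sb-2a$, and
$$
\theta f=s(1-b),\quad(\theta+\xi)f=(1-a)f+3(1+a+2b),\quad\eta f=(sb-2a)f-sb(3+2a).
$$
For $\zeta=3\eta-s(\theta+\xi)-6(1+a)\theta$ this gives
$$
\zeta f=(f-2\theta f-6a-9)f,\qquad\dv\zeta=f-2\theta f-3.
$$
Apply~\eqref{eq:parts} to $(1+a+b)\theta$, to $\theta+\xi$, and to $\zeta$:
\begin{align*}
(n+2)\phi_n(b)+\phi_n(a)&=nu_n,\\
(n+1)\phi_n(a)&=nu_n+3n\,\phi_{n-1}(1+a+2b),\\
6n\,\phi_n(a)&=(n+1)u_{n+1}-(9n+3)u_n.
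\end{align*}
The first two relations imply
$$
(n+1)^2\phi_n(a)=n(n+1)u_n+3n(3n-1)u_{n-1}+3n(n-1)\phi_{n-1}(a).
$$
Multiply this by $6n$ and use the third relation on both sides. The result is~\eqref{eq:rec}.

\smallskip
\noindent{\bf Family 10.}
Put $p=x+y$, $q=xy$, and $r=z+q/z$. Put also $s=p+r$ and $\mu=pr+2s+4q$. Then
$$
f=\frac{(p+1)(r+1)}q+s+4,\qquad\theta f=s-\frac{s+2}q=f-\frac{\mu+3}q.
$$
On functions of $p,q,r$ the fields $\xi_1=(x-y)(x\partial_x-y\partial_y)$ and $\xi_2=(z-q/z)z\partial_z$ act as $(p^2-4q)\partial_p$ and $(r^2-4q)\partial_r$. Their divergences are $p$ and $r$. Put
$$
\xi=\theta+\xi_1+\xi_2,\qquad 2\eta=(r+6)\xi_1+(p+6)\xi_2+(\mu+8q+8)\theta.
$$
Expanding in $p,q,r$, we find
\begin{align*}
\xi f&=(s-2)f-s-2\mu,&\dv\xi&=s,\\
\eta f&=(\mu-8)f-10\mu-8,&\dv\eta&=2\mu+4q.
\end{align*}
The formulas for $\theta f$ say that $s-s/q\equiv2/q$ and $\mu/q\equiv f-3/q$. So for $\xi'=(1-1/q)\xi$ and $\eta'=\eta/q$ we have
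\begin{align*}
\xi'f&\equiv4(f-2)/q-2\mu,&\dv\xi'&\equiv4/q,\\
\eta'f&\equiv f^2-10f-11(f-2)/q,&\dv\eta'&\equiv f-4-11/q.
\end{align*}
Apply~\eqref{eq:parts} to $q\theta$, to $\eta$, and to $\eta'+\frac{11}4\xi'$:
\begin{align*}
(n+2)\phi_n(q)&=n\big(\phi_{n-1}(\mu)+3u_{n-1}\big),\\
(n+2)\phi_n(\mu)+4\phi_n(q)&=n\big(10\phi_{n-1}(\mu)+8u_n+8u_{n-1}\big),\\
\tfrac{11}2\,n\,\phi_{n-1}(\mu)&=(n+1)u_{n+1}-(10n+4)u_n.
\end{align*}
For $n=0$ the third relation is~\eqref{eq:rec}. For $n\ge1$ the first two, taken at $n-1$, imply
$$
(n+1)^2\phi_{n-1}(\mu)=(n-1)\big((10n+6)\phi_{n-2}(\mu)+8(n+1)u_{n-1}+(8n-4)u_{n-2}\big).
$$
Multiply this by $11n/2$ and use the third relation on both sides:
\begin{multline*}
(n+1)^2\big((n+1)u_{n+1}-(10n+4)u_n\big)=n(10n+6)\big(nu_n-(10n-6)u_{n-1}\big)\\
+44n(n^2-1)u_{n-1}+22n(n-1)(2n-1)u_{n-2}.
\end{multline*}
This is~\eqref{eq:rec}, and Theorem~\ref{theorem:main} is proved.\qed

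\section{Remarks and a question}
\label{section:remarks}

\begin{remark}
For $N\ne1$ our models have $A=0$, and the blow ups in Proposition~\ref{proposition:CY} preserve this. So we get a smooth projective threefold $\widetilde Z$ with a morphism $f\colon\widetilde Z\to\PP^1$ such that $-K_{\widetilde Z}\sim f^*(\infty)$. This is a log Calabi--Yau compactification in the sense of~\cite{Prz17}. The general theorem of that paper does not apply to $f_{11}$, whose Newton polytope is not reflexive. Nor does it apply to $f_{12}$, since one facet of its polytope is a Minkowski indecomposable triangle with two interior lattice points.
\end{remark}

\begin{remark}
A separate result of~\cite{Prz13}, Theorem 22, relates the number of components of the fiber over $0$ to $h^{12}(X)$. We do not reprove it here.
\end{remark}

Lemma~\ref{lemma:poles} and the termination argument hold in any dimension. The proof of Proposition~\ref{proposition:CY} uses dimension three only to see that the new base components are smooth. In general they are a section of $E\to C$ and preimages of divisors on $C$, and these divisors may be singular.

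\begin{question}
Which condition on the base locus in higher dimensions is preserved by these blow ups and holds for the known mirrors of Fano varieties?
\end{question}

\end{document}
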